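\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\frm}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Extending the measure on supermoduli space\\ with Ramond punctures, one factor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

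\begin{document}
\maketitle

\section{Introduction}

The measure of perturbative superstring theory is assembled from two pieces of geometry. The super Mumford isomorphism identifies the canonical bundle of supermoduli space $\frm$ with the fifth power of a Berezinian of cohomology, and periods supply a pairing between this cohomology and its complex conjugate. The inverse fifth power of the Berezinian of the pairing is then a measure, holomorphic on an open subset of $\frm\times\ov\frm$. The recipe breaks down along the \emph{bad locus} $B$, where the cohomology jumps, and one has to show that the measure acquires no poles there.

Without punctures, this was proved for genus $g\le 11$ by Felder, Kazhdan and Polishchuk \cite{FKP1}, confirming an expectation of Witten \cite{W1}, and for all $g$ by Deligne, whose argument appears in \cite[Section 2.2]{FKP2}. Donagi and Ott constructed the measure in the presence of $2r$ Ramond punctures. Their main theorem \cite[Theorem 7.2]{DO} extends it, for $g\ge2$ and $r>1$, to a neighborhood of the whole diagonal. They apply Hartogs' theorem to $(B\times\ov\frm)\cup(\frm\times\ov B)$, so the weight of their proof falls on the estimate $\operatorname{codim}B\ge2$. This estimate draws on the geometry of theta characteristics and on Polishchuk's work on effective spin structures \cite{P}, and it fails for $r=1$. Using the same estimate, Ott has since extended the measure to a cover of $\frm\times\ov\frm$ \cite[Proposition 4.2]{O}.

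A second route is taken by Donagi \cite{D}, who builds a spinor-valued measure from the same period data and proves its regularity for every $r$, including $r=1$. He follows Deligne: the period map is lifted to the derived category and composed with the dual of its conjugate, and the cone of the composite is shown to be locally a complex of two purely odd bundles. Corr\^ea, Donagi and Noja develop this approach further in \cite{CDN}.

Here we give a short proof of the theorem of Donagi and Ott which needs neither the codimension estimate nor a derived period map. It uses no information about the size of $B$, so the result, Theorem \ref{main}, also covers the case $r=1$ left open in \cite{DO}. We first describe the idea.

\subsection{The argument}

Work on a chart $M$ of $\frm$, with good locus $U=M\setminus B$. Over $U$ the holomorphic differentials form a bundle $E$, the pairing is a map $\beta:E\to\ov E^\vee$, and the measure is $h^5$, where $h=(\Ber\beta)^{-1}$. We allow only one of the two arguments of $h$ to become bad.

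Near any point of $M$, the holomorphic differentials are the kernel of a map of vector bundles $\rho:F\to G$. Here $F$ consists of differentials with a pole at one auxiliary point, and $\rho$ takes the principal part. Such differentials still have periods. So, as long as the second argument stays good, $\beta$ is defined on all of $F$, and
\[
h=(\Ber\Phi)^{-1},\qquad \Phi=(\beta,\rho):F\longrightarrow \ov E^\vee\oplus G .
\]
The only denominator in an inverse Berezinian is the determinant of the even-even block. For $\Phi$, this block is invertible by the classical Riemann bilinear relations. Hence, near the diagonal, $h$ is holomorphic on $M\times\ov U$, and by symmetry on $U\times\ov M$. What remains is $B\times\ov B$. This has codimension at least two even when $B$ is a divisor, and Hartogs' theorem removes it.

\subsection{Further comments}

The definition of the measure, and the use of the block formula \eqref{block} and of Hartogs' theorem, come from \cite{DO}. That a jump in odd cohomology can produce only zeros is the principle behind Deligne's proof. For $r=0$, with a Lagrangian subbundle over $M$ in place of $\ov E$, regularity in one variable goes back to \cite[Theorem 4.14]{FKP1}. Computing cohomology by means of auxiliary poles is classical. What we add is the observation that regularity in each factor separately can be read off from one explicit square matrix, and that this is enough.

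No lemma of \cite{DO} is assumed. The facts needed to define the measure are proved again in Corollary \ref{good} and Section \ref{sec:measure}. The extension itself consists of Lemma \ref{model}, Proposition \ref{oneside} and Theorem \ref{main}.

\section{Preliminaries: Ramond punctures and periods}\label{sec:prelim}

We recall the definitions from \cite{W2,DO}. Fix $g\ge2$ and $r\ge0$. Let $M$ be an \'etale chart of the moduli stack $\frm=\frm_{g,0,2r}$, regarded as a complex supermanifold. Let $\pi:X\to M$ be the universal curve, $R$ its Ramond divisor, $\cD$ its superconformal distribution, and $\omega=\cD^{-1}(-R)$ its relative Berezinian. A \emph{point} of $M$ is a point of the reduced manifold. It gives a curve $C$, a reduced divisor $D=p_1+\dots+p_{2r}$, and a line bundle $L$ with $L^2\cong K_C(D)$. All morphisms of bundles are even.

In superconformal coordinates $(z,\theta)$, the distribution $\cD$ is generated by $\partial_\theta+\theta\partial_z$ away from $R$, and by $\partial_\theta+z\theta\partial_z$ near a component $\{z=0\}$ of $R$. The \emph{extended Berezinian} is the $\pi^{-1}\cO_M$-submodule $\omega'\subset\omega(R)$ whose sections are, in the two cases,
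\begin{equation}\label{local}
[dz|d\theta]\,\bigl(v+\theta u\bigr)\qquad\text{and}\qquad [dz|d\theta]\,\bigl(z^{-1}v+\theta u\bigr),
\end{equation}
with $u,v$ holomorphic functions of $z$ and of the coordinates of $M$. In both cases the section is the derivative along $\cD$ of the function $\int u\,dz+\theta v$, and this primitive is unique up to a function on $M$. The integral of a section along a loop is the increment of its primitive. It therefore depends only on the homology class of the loop in the domain of the section.

On each component of $R$ the form $d\theta$ is well defined up to sign, and a choice of the $2r$ signs is an \emph{orientation}. These forms generate a local system $\Lambda_1$ of lattices of rank $0|2r$. Declaring them orthonormal defines a symmetric form $J_1$, independent of the orientation. The Ramond residues $v(0)\,d\theta$ give an exact sequence
\begin{equation}\label{Q}
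0\to\omega\to\omega'\to Q\to0,\qquad R\pi_*Q=\pi_*Q=\Lambda_1\otimes\cO_M,
\end{equation}
with $Q$ supported on $R$. Let $\Lambda_0=R^1\pi_*\Z$, with its intersection form $J_0$, and put $\Lambda=\Lambda_0\oplus\Lambda_1$ and $J=J_0\oplus J_1$. Integrals along loops and Ramond residues together form the \emph{period map}
\[
P:\pi_*\omega'\longrightarrow\Lambda\otimes\cO_M .
\]

On the fiber over a point $(C,D,L)$ we have $\omega=K_C\oplus\Pi L(-D)$ and $\omega'=K_C\oplus\Pi L$. The period map of this fiber is the sum of the classical period map $H^0(K_C)\to H^1(C,\C)$ and the evaluation map $H^0(L)\to L|_D\cong\C^{2r}$. By Serre duality and Riemann--Roch,
\[
\epsilon:=h^0(L(-D))=h^1(L)=h^0(L)-r .
\]
The \emph{bad locus} $B$ is the set where $\epsilon>0$, and the \emph{good locus} $U$ is its complement.

We use the following standard facts.
\begin{enumerate}
\item[(a)] \emph{Base change} (cf.\ \cite[Section 3.1]{FKP1}). If a vector bundle $\cF$ on $X$ has no $H^1$ on any fiber, then $R^1\pi_*\cF=0$, and $\pi_*\cF$ is a vector bundle with fibers $H^0(X_x,\cF|_{X_x})$. Filtering by powers of the odd ideal of $\cO_M$ reduces this to Grauert's theorem.
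\item[(b)] \emph{Berezinian of cohomology.} Wherever $R\pi_*\cF$ is represented by a complex of bundles $F^0\to F^1$, we have $\Ber R\pi_*\cF=\Ber F^0\otimes(\Ber F^1)^{-1}$. This line bundle is multiplicative in short exact sequences.
\item[(c)] \emph{Trace.} The map $R^1\pi_*\omega'\to\cO_M$ which is Serre dual to the constant function $1$ sends the class of a principal part to its residue.
\item[(d)] \emph{Super Mumford isomorphism} (\cite{V}, \cite[Appendix C]{W1}). The canonical bundle of $M$ is $\omega_M\cong(\Ber R\pi_*\omega)^5$.
\end{enumerate}
Conventions for ordering graded lines and for normalizing the trace affect our formulas only through nonzero constant factors, which we ignore. Put $\lambda:=\Ber R\pi_*\omega'$. By \eqref{Q},
\begin{equation}\label{lambda}
\lambda=\Ber R\pi_*\omega\otimes\Ber(\Lambda_1\otimes\cO_M).
\end{equation}

\section{Periods of differentials with one pole}

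\begin{lemma}\label{model}
Every point of $M$ has a neighborhood $V$ carrying a morphism of vector bundles $\rho:F\to G$, with $\rk F-\rk G=g|r$, such that:
\begin{enumerate}
\item The complex $(\rho,0):F\to G\oplus\cO_V$ represents $R\pi_*\omega'$, and the trace is the projection to $\cO_V$. In particular, $\pi_*\omega'=\ker\rho$ and $\lambda=\Ber F\otimes(\Ber G)^{-1}$ on $V$.
\item At each point $x=(C,D,L)$ of $V$, the kernel of $\rho_x:F_x\to G_x$ is $H^0(K_C)\oplus\Pi H^0(L)$.
\item The period map extends to a morphism $P:F\to\Lambda\otimes\cO_V$, which restricts on each $\ker\rho_x$ to the period map of the fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Take superconformal coordinates $(z,\theta)$ centered at a point of the given fiber outside $R$. Over a small contractible $V$, the equation $z=0$ defines a divisor $Z$ which is disjoint from $R$ and meets each curve $C$ in one point $q$. Put $n=g+r$ and
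\[
F:=\pi_*\omega'(nZ).
\]
Both $K_C(nq)$ and $L(-D+nq)$ have degree greater than $2g-2$, so (a) applies to $\omega(nZ)$. The sequence $0\to\omega(nZ)\to\omega'(nZ)\to Q\to0$ then shows that $R^1\pi_*\omega'(nZ)=0$, and that $F$ is a vector bundle with fibers
\[
F_x=H^0(K_C(nq))\oplus\Pi H^0(L(nq)),\qquad \dim F_x=(g+n-1)\,|\,(r+n).
\]
Hence $R\pi_*\omega'$ is represented by the map which sends a section of $F$ to its principal part
\[
[dz|d\theta]\sum_{k=1}^n z^{-k}(v_k+\theta u_k)\ \in\ \pi_*\bigl(\omega(nZ)/\omega\bigr)=G\oplus\cO_V .
\]
Here the summand $\cO_V$ records the residue $u_1$, and $G$, which is free of rank $(n-1)|n$, records the other coefficients. Let $\rho$ be the component in $G$.

Sections of $F$ have Ramond residues, since $Z$ misses $R$. They have integrals over classes in $H_1(C\setminus\{q\},\Z)=H_1(C,\Z)$ as well. This defines $P$ on $F$. A small loop around $q$ is null-homologous in $C\setminus\{q\}$, so the integral $2\pi i\,u_1$ along it vanishes. Thus the principal part map is $(\rho,0)$, and the three assertions follow.
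\end{proof}

\begin{corollary}\label{good}
The set $B$ is closed and analytic. Over $U$, the sheaf $E:=\pi_*\omega'|_U$ is a vector bundle of rank $g|r$ with fibers $H^0(K_C)\oplus\Pi H^0(L)$, and the trace is an isomorphism, so that $\lambda|_U=\Ber E$. On $V\cap U$ this identification is the one induced by the exact sequence
\begin{equation}\label{EFG}
0\longrightarrow E\longrightarrow F\overset{\rho}{\longrightarrow}G\longrightarrow0 .
\end{equation}
\end{corollary}

\begin{proof}
The kernel of $\rho_x$ has dimension $g|(r+\epsilon)$, so its cokernel has dimension $0|\epsilon$. Thus $B\cap V$ is the locus where $\rho_x$ is not surjective, which is cut out by minors. Off this locus $\rho$ is a surjection of vector bundles, and the rest is read off from Lemma \ref{model}.
\end{proof}

\section{The measure on the good locus}\label{sec:measure}

We treat each component of $M$ separately, so let $M$ be connected. If $U$ were empty there would be nothing to extend, and the zero section would do. (For $r\ge1$ this never happens; see Appendix \ref{app}.) So we assume that $B$ is a proper analytic subset of $M$.

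Let $\ov M$ be the complex conjugate of $M$. On $M\times\ov M$ we omit pullbacks: bundles without a bar come from the first factor, and bundles with a bar from the second. The two pullbacks of $(\Lambda,J)$ agree on the diagonal, and this identification extends to a connected open neighborhood $\cN$ of it. After shrinking $\cN$, we may assume that the classical pairing
\begin{equation}\label{hodge}
J_0:H^0(K_{C_x})\times\ov{H^0(K_{C_y})}\longrightarrow\C\quad\text{is non-degenerate for all }(x,\ov y)\in\cN .
\end{equation}
Indeed, this is an open condition, and it holds for $x=y$ because $i\int_C s\wedge\ov s>0$ for $s\ne0$.

On $\cN\cap(U\times\ov U)$ we have the period pairing
\begin{equation}\label{beta}
\beta:E\longrightarrow\ov E^\vee,\qquad \beta(s)(\ov t)=J\bigl(Ps,\ov{Pt}\bigr).
\end{equation}
Let $\cN^\times\subset\cN\cap(U\times\ov U)$ be the open set where $\beta$ is invertible.

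\begin{lemma}\label{dense}
The set $\cN^\times$ contains $(x,\ov x)$ for every $x\in U$, and it is dense in $\cN$.
\end{lemma}

\begin{proof}
At $(x,\ov x)$ the even part of $\beta$ is \eqref{hodge}. The odd part is the form $\sum_i s(p_i)\ov{t(p_i)}$ on $H^0(L)$, which is definite because $H^0(L(-D))=0$. For density, recall that the complement of a proper analytic subset of a connected complex manifold is connected and dense. Apply this first to $\cN\cap(U\times\ov U)$ inside $\cN$, and then to $\cN^\times$ inside $\cN\cap(U\times\ov U)$.
\end{proof}

Define
\[
h:=(\Ber\beta)^{-1}\in\Gamma(\cN^\times,\lambda\otimes\ov\lambda).
\]
No orientation enters this definition. Now choose an orientation locally on the first factor, and transport it to the second by the identification of the lattices. By \eqref{lambda} and the super Mumford isomorphism, we obtain
\begin{equation}\label{mumford}
(\lambda\otimes\ov\lambda)^5\cong\omega_M\otimes\omega_{\ov M}.
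\end{equation}
Reversing the orientation of one puncture changes the signs of the generators of $\Ber(\Lambda_1\otimes\cO)$ on both factors, and the two signs cancel. So \eqref{mumford} is independent of the orientation and is defined on all of $\cN$.

The \emph{measure} of Donagi and Ott is the image $\mu$ of $h^5$ under \eqref{mumford}. Let $M_\R$ be the smooth supermanifold underlying $M$, and $\Delta:M_\R\to M\times\ov M$ the diagonal. Then $\Delta^*\mu$ is their smooth measure on $U_\R$.

\section{Extension across the bad locus}

Two holomorphic sections of a line bundle which agree on a dense open set are equal, as one sees by expanding in the odd coordinates. By Lemma \ref{dense}, local extensions of $h$ are therefore unique, and they glue.

\begin{proposition}\label{oneside}
The section $h$ extends holomorphically to $\cN\cap(M\times\ov U)$ and to $\cN\cap(U\times\ov M)$.
\end{proposition}

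\begin{proof}
Let $(x,\ov y)\in\cN$ with $y\in U$, and apply Lemma \ref{model} at $x$. Near $(x,\ov y)$ the sheaf $\ov E$ is a vector bundle and $P$ is defined on $F$, so formula \eqref{beta} defines $\beta$ on $F$. We get a morphism
\[
\Phi=(\beta,\rho):F\longrightarrow\ov E^\vee\oplus G
\]
between vector bundles of the same rank. Over $\cN^\times$, a local splitting $F=E\oplus G$ of \eqref{EFG} puts $\Phi$ in the triangular form $\left(\begin{smallmatrix}\beta|_E&*\\0&1\end{smallmatrix}\right)$. So $\Phi$ is invertible there, and
\[
h=(\Ber\Phi)^{-1}\quad\text{as sections of}\quad \Ber F\otimes(\Ber G)^{-1}\otimes\Ber\ov E=\lambda\otimes\ov\lambda .
\]
Choose frames of $F$, $G$ and $\ov E$ on a full neighborhood of $(x,\ov y)$, and divide the matrix of $\Phi$ into blocks $\Phi_{ab}$ according to parity. In the resulting frame of $\lambda\otimes\ov\lambda$,
\begin{equation}\label{block}
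h=\frac{\det\bigl(\Phi_{11}-\Phi_{10}\Phi_{00}^{-1}\Phi_{01}\bigr)}{\det\Phi_{00}} .
\end{equation}
It remains to see that the square matrix $\Phi_{00}$ is invertible at the point $(x,\ov y)$. Let $s$ be an even vector of $F_x$ in its kernel. Since $\rho_x(s)=0$, we have $s\in H^0(K_{C_x})$. Since $\beta(s)=0$, the periods of $s$ are $J_0$-orthogonal to $\ov{H^0(K_{C_y})}$. By \eqref{hodge}, $s=0$. Hence the right side of \eqref{block} is holomorphic near $(x,\ov y)$.

For the second assertion, exchange the two factors. This replaces $\beta$ by its supertranspose, which has the same Berezinian.
\end{proof}

\begin{theorem}\label{main}
Let $g\ge2$ and $r\ge0$. The measure $\mu$ extends to a holomorphic section of $\omega_M\otimes\omega_{\ov M}$ on an open neighborhood of the whole diagonal in $M\times\ov M$. The pullback of this section to $M_\R$ is a smooth measure which extends the measure on $U_\R$. Neither depends on an orientation of the Ramond divisor.
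\end{theorem}

\begin{proof}
By Proposition \ref{oneside}, $h$ extends to $\cN\setminus(B\times\ov B)$. Since $B$ has codimension at least one, the analytic set $B\times\ov B$ has codimension at least two. By Hartogs' theorem, holomorphic functions on a complex manifold extend across such a set. Trivialize $\lambda\otimes\ov\lambda$ on a coordinate chart, and apply this to each coefficient in the expansion of $h$ in the odd coordinates. It follows that $h$ extends to $\cN$.

The image of $h^5$ under \eqref{mumford} is the required section, and its pullback by $\Delta$ is smooth. Both $h$ and \eqref{mumford} are independent of the orientation, so the extended measure is too.
\end{proof}

\begin{remark}[Descent]
The construction of $\mu$ commutes with \'etale maps of charts. By uniqueness, so does its extension near the diagonal. The extended measure is therefore defined on the stack $\frm$.
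\end{remark}

\begin{remark}[No punctures]
For $r=0$ and even spin structures, one can take for $\cN$ a neighborhood of the quasi-diagonal, the locus of pairs with the same underlying curve. The two copies of $\Lambda=\Lambda_0$ are identified there, \eqref{hodge} holds, and $\cN^\times=\cN\cap(U\times\ov U)$ is dense. The two proofs above apply unchanged and give Deligne's theorem.
\end{remark}

Formula \eqref{block} also locates the zeros of the measure. For $r>2$ they were found in \cite[Proposition 7.4]{DO}; for the spinor-valued measure, see \cite[Theorem F]{CDN}.

\begin{proposition}
The bosonic reduction of the extended measure vanishes at $(x,\ov x)$ if and only if $x\in B$.
\end{proposition}

\begin{proof}
For $x\in U$ it is nonzero by Lemma \ref{dense}. Let $x\in B$, and let $y\in U$ be close to $x$. At the point $(x,\ov y)$ the blocks $\Phi_{01}$ and $\Phi_{10}$ vanish because their entries are odd, and $\Phi_{11}$ is singular because the odd part of $\rho_x$ is not surjective. So \eqref{block} vanishes at $(x,\ov y)$. Now let $y$ tend to $x$.
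\end{proof}

\appendix

\section{Existence of good points}\label{app}

The following fact is known \cite[Section 5]{W2}, and the proof of Theorem \ref{main} does not use it. It shows that for $r\ge1$ the extension is unique on every component.

\begin{lemma}
If $r\ge1$, then $U$ is dense in $M$.
\end{lemma}

\begin{proof}
Fix a curve $C$. Let $Y$ be the space of tuples $(p_1,\dots,p_{2r},L)$ with $L^2\cong K_C(\sum p_i)$, where the $p_i$ may coincide. It is the pullback of the squaring cover $\Pic^{g-1+r}C\to\Pic^{2g-2+2r}C$ along an Abel--Jacobi map from $C^{2r}$. That map is surjective on fundamental groups, so $Y$ is a connected complex manifold.

The theta constants of $C$ do not all vanish, since the linear system $|4\Theta|$ has no base points. So $C$ has a theta characteristic $\kappa$ with $h^0(\kappa)=h^1(\kappa)=0$, and $h^1(L)=0$ at the point $(p,\dots,p,\kappa(rp))$ of $Y$. The analytic subset $\{h^1(L)>0\}$ of $Y$ is therefore nowhere dense. Thus any point of $M$ can be made good by an arbitrarily small motion of its punctures.
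\end{proof}

\begin{thebibliography}{99}

\bibitem{CDN} M.~Corr\^ea, R.~Donagi and S.~Noja, \emph{Spinor measures and the geometry of odd moduli}, arXiv:2612.31187.

\bibitem{D} R.~Donagi, \emph{Spinor-valued measure on punctured supermoduli}, arXiv:2612.13909.

\bibitem{DO} R.~Donagi and N.~Ott, \emph{A measure on the moduli space of super Riemann surfaces with Ramond punctures}, arXiv:2410.12912.

\bibitem{FKP1} G.~Felder, D.~Kazhdan and A.~Polishchuk, \emph{Regularity of the superstring supermeasure and the superperiod map}, Selecta Math. (N.S.) \textbf{28} (2022), article 17; arXiv:1905.12805.

\bibitem{FKP2} G.~Felder, D.~Kazhdan and A.~Polishchuk, \emph{Superperiods and superstring measure near the boundary of the moduli space of supercurves}, arXiv:2408.11136.

\bibitem{O} N.~Ott, \emph{A direct construction of spinor-valued measures on supermoduli with Ramond punctures}, arXiv:2612.28049.

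\bibitem{P} A.~Polishchuk, \emph{Moduli spaces of curves with effective $r$-spin structures}, Contemp. Math. \textbf{403} (2006), 1--20.

\bibitem{V} A.~A.~Voronov, \emph{A formula for Mumford measure in superstring theory}, Funct. Anal. Appl. \textbf{22} (1988), 139--140.

\bibitem{W1} E.~Witten, \emph{Notes on holomorphic string and superstring theory measures of low genus}, arXiv:1306.3621.

\bibitem{W2} E.~Witten, \emph{The super period matrix with Ramond punctures}, J. Geom. Phys. \textbf{92} (2015), 210--239; arXiv:1501.02499.

\end{thebibliography}

\end{document}
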